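\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
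\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Nilpotent-free matrix spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear space of $n\times n$ matrices with no nonzero nilpotent element
has dimension at most $\binom{n+1}{2}$.  Wigderson, seeking a dual form
of Gerstenhaber's theorem, conjectured that this bound is attained over
every finite field.  Using a MacWilliams-style complement identity, we
show that it is attained over $\Fq$ if and only if $n\le 2$, or $n=3$ and
$q\equiv 2\pmod 3$.  In particular, the conjecture fails over every
finite field.  We also prove that a fractional version of the conjecture
is always true, and deduce that Gerstenhaber's bound holds for arbitrary
sets of matrices over $\Fq$ whose pairwise differences are nilpotent.
\end{abstract}

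\maketitle

\section{Introduction}

One of the oldest results about linear spaces of matrices is the theorem
of Gerstenhaber \cite{Gerstenhaber}: if $T$ is a space of $n\times n$
matrices in which every element is nilpotent, then
\begin{equation}\label{eq:gerstenhaber}
\dim T\le \binom n2 .
\end{equation}
Equality holds for the strictly upper-triangular matrices.  Gerstenhaber
needed the field to be large enough.  This restriction was removed by
Serezhkin \cite{Serezhkin}, and other proofs appear in \cite{MOR,dSP}.

At the opposite extreme, call a space $W$ \emph{nilpotent-free} if its
only nilpotent element is $0$.  Such a space meets the strictly
upper-triangular matrices trivially, and so
\begin{equation}\label{eq:trivial bound}
\dim W\le n^2-\binom n2=\binom{n+1}{2}.
\end{equation}
We say that a nilpotent-free space is \emph{extremal} if equality holds.
A single extremal space is enough to prove \eqref{eq:gerstenhaber},
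because $T\cap W=0$.  Over the real numbers, for example, one may take $W$
to be the symmetric matrices.

Wigderson \cite{Wigderson} recently studied this kind of duality
systematically.  He showed that for a wide class of properties, an upper
bound on the dimension of a matrix space need only be proved over finite
fields.  There one can hope to find a dual space that certifies the bound.
For spaces of matrices of bounded rank the dual spaces exist: they are the
maximum rank distance codes of Delsarte \cite{Delsarte}.  For nilpotent
spaces, he proposed the following.

\begin{conjecture}[{\cite[Conj.~8]{Wigderson}}]\label{conj:W}
For every finite field $\Fq$ and every $n\ge1$, there is a nilpotent-free
space of $n\times n$ matrices over $\Fq$ of dimension $n^2-\binom n2$.
\end{conjecture}

In the first part of this paper, we decide Conjecture~\ref{conj:W} for
every pair $(n,q)$ (Theorem~\ref{thm:main}).  We know of no earlier
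counterexample.

\begin{theorem*}
An extremal nilpotent-free space of $n\times n$ matrices over $\Fq$ exists
if and only if $n\le2$, or $n=3$ and $q\equiv2\pmod3$.
\end{theorem*}

Our approach comes from the $q$-rook theory of Lewis and Morales
\cite{LM}.  They regard the matrices supported on a board as a linear
code, and use Delsarte's rank-metric MacWilliams identity \cite{Delsarte}
(see also \cite{Ravagnani}) to move counts from a board to its complement.
We apply this idea to the Ferrers boards attached to flags.  The nilpotent
matrices are those supported on a strictly triangular board in some basis,
while the complementary board detects the matrices whose characteristic
polynomial splits.  The complement identity therefore tells us exactly how
many elements of the dual code $W^\perp$ stabilize each flag.  These counts
rule out certain characteristic polynomials that do \emph{not} split, and
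we then use the Chevalley--Warning theorem to show that they cannot all be
satisfied.

In the second part of the paper, we show that the same counts do have a
nonnegative solution for all $n$ and $q$ if matrices may be taken with
fractional multiplicities (Theorem~\ref{thm:fractional}).  This is enough
to carry out the duality argument that Conjecture~\ref{conj:W} was meant to
supply, and it gives the following nonlinear form of
\eqref{eq:gerstenhaber} (Theorem~\ref{thm:nonlinear}).

\begin{theorem*}
Let $T$ be any set of $n\times n$ matrices over $\Fq$ such that $X-X'$ is
nilpotent for all $X,X'\in T$.  Then $|T|\le q^{\binom n2}$.
\end{theorem*}

\noindent
The bound is sharp for all $n$ and $q$.  The earlier results cited above
concern sets that are closed under addition, and we have not found the
statement for arbitrary sets in the literature.

For $n\ge4$, we do not determine the largest dimension of a nilpotent-free
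space; we show that it lies between $2n-1$ and $\binom{n+1}2-1$
(see Question~\ref{q:growth}).

\subsection*{Outline}
In Section~\ref{sec:background} we fix notation and state the complement
identity for flags.  Section~\ref{sec:extremal} contains the proof of the
first theorem, and Section~\ref{sec:fractional} contains the fractional
construction and the proof of the second.  We close in
Section~\ref{sec:final} with some remarks and questions.

\section{Background and notation}\label{sec:background}

Let $q$ be a power of the prime $p$, let $V=\Fq^n$, and let
$\gl_n=\End(V)$ be the space of $n\times n$ matrices over $\Fq$.  We write
the characteristic polynomial of $X\in\gl_n$ as
\[
\chi_X(t)=t^n-e_1(X)t^{n-1}+e_2(X)t^{n-2}-\dots+(-1)^ne_n(X),
\]
so that $e_i$ is a homogeneous polynomial of degree $i$ in the entries of
$X$.  We say that $X$ is \emph{split} if $\chi_X$ is a product of linear
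factors over $\Fq$.  A subspace of $\gl_n$ is \emph{split-free} if its only
split element is $0$.

Let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a composition of $n$.  A
\emph{flag of type $\alpha$} is a chain $F$ of subspaces
$0=F_0\subset F_1\subset\dots\subset F_k=V$ with
$\dim F_i/F_{i-1}=\alpha_i$.  It is \emph{complete} if $k=n$ and
\emph{trivial} if $k=1$.  Set
\[
\pp_F\defeq\{X: XF_i\subseteq F_i\text{ for all }i\},\qquad
\nn_F\defeq\{X: XF_i\subseteq F_{i-1}\text{ for all }i\},\qquad
b(\alpha)\defeq\sum_i\binom{\alpha_i}{2}.
\]
In a basis adapted to $F$, the space $\nn_F$ consists of the matrices
supported on the Ferrers board of cells lying strictly above the diagonal
blocks.  This board has $\binom n2-b(\alpha)$ cells.  The space $\pp_F$
consists of the matrices supported on the complement of the transposed
board.  A matrix is nilpotent if and only if it lies in $\nn_F$ for some
complete flag $F$, and it is split if and only if it lies in $\pp_F$ for
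some complete flag $F$.

We need two forms of the Chevalley--Warning theorem.  The first is due to
Chevalley \cite{Chevalley}.  The second is a known borderline case (see
\cite{CGS}), whose short proof we include.

\begin{theorem}\label{thm:CW}
Let $g_1,\dots,g_k$ be homogeneous polynomials over $\Fq$ in $d$
variables, of positive degrees $d_1,\dots,d_k$.  (The zero polynomial may
be assigned any degree.)
\begin{enumerate}
\item[(i)] If $\sum d_i<d$, then the $g_i$ have a common zero in
$\Fq^d\smallsetminus\{0\}$.
\item[(ii)] If $\sum d_i=d$, then the number of $x\in\Fq^d$ with
$g_i(x)=c_i$ for all $i$ is, modulo $p$, independent of
$(c_1,\dots,c_k)\in\Fq^k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (ii)]
The image in $\Fq$ of the number of solutions is
$\sum_x\prod_i\bigl(1-(g_i(x)-c_i)^{q-1}\bigr)$.  After expanding the
product, every term that involves some $c_i$ has degree less than $d(q-1)$
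in $x$.  A monomial of such a degree sums to zero over $\Fq^d$.
\end{proof}

Finally, we use the $q$-Pochhammer symbol
$(z;x)_k\defeq\prod_{i=0}^{k-1}(1-zx^i)$, in terms of which
\begin{equation}\label{eq:GL}
|\GL_k(\Fq)|=(-1)^kq^{\binom k2}(q;q)_k,
\end{equation}
and Euler's identities \cite[(II.1), (II.2)]{GasperRahman}, valid for
$|x|,|z|<1$:
\begin{equation}\label{eq:euler}
\sum_{k\ge0}\frac{z^k}{(x;x)_k}=\frac1{(z;x)_\infty}
\qquad\text{and}\qquad
\sum_{k\ge0}\frac{x^{\binom k2}z^k}{(x;x)_k}=(-z;x)_\infty .
\end{equation}

\subsection{A complement identity for flags}

For a subspace $C\subseteq\gl_n$, the \emph{dual code} $C^\perp$ is its
orthogonal complement with respect to the form $\tr(XY)$.  The description
by boards shows that $\nn_F^\perp=\pp_F$.  Fix a nontrivial additive
character $\psi$ of $\Fq$.  The Fourier transform of a complex-valued
function $u$ on $\gl_n$ is
\[
\widehat u(X)\defeq\sum_{Y\in\gl_n}u(Y)\,\psi(\tr XY).
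\]

\begin{theorem}[Complement identity]\label{thm:complement}
For every function $u$ on $\gl_n$ and every flag $F$ of type $\alpha$, we
have
\begin{equation}\label{eq:complement}
\sum_{X\in\nn_F}\widehat u(X)=q^{\binom n2-b(\alpha)}\sum_{Y\in\pp_F}u(Y).
\end{equation}
\end{theorem}

\begin{proof}
The sum $\sum_{X\in\nn_F}\psi(\tr XY)$ equals $|\nn_F|$ if
$Y\in\nn_F^\perp=\pp_F$, and equals $0$ otherwise.
\end{proof}

\begin{remark}
This identity is not new.  When $u$ is the indicator function of the
matrices of rank $r$, its transform is a $q$-Krawtchouk polynomial in the
rank, and \eqref{eq:complement} is the complement identity of
\cite[\S2.1]{LM} for a Ferrers board.  For class functions, it is an
instance of the compatibility of the Fourier transform with parabolic
induction, as in the work of Springer \cite{Springer} and Lehrer
\cite{Lehrer}.
\end{remark}

\begin{definition}
A function $u$ on $\gl_n$ is \emph{balanced} if
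\[
\sum_{Y\in\pp_F}u(Y)=q^{b(\alpha)}
\]
for every composition $\alpha$ of $n$ and every flag $F$ of type $\alpha$.
A subspace is \emph{balanced} if its indicator function is.
\end{definition}

\begin{proposition}\label{prop:duality}
Let $W\subseteq\gl_n$ be a subspace and let $U=W^\perp$.  The following
are equivalent:
\begin{enumerate}
\item[(a)] $W$ is an extremal nilpotent-free space;
\item[(b)] $U$ is balanced;
\item[(c)] $U$ is split-free and has dimension $\binom n2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each condition implies that $\dim U=\binom n2$; for (b), take the trivial
flag.  So assume this.  The transform of the indicator function of $U$ is
$|U|$ times the indicator function of $W$.  Hence \eqref{eq:complement}
becomes
\[
|U\cap\pp_F|=q^{b(\alpha)}\cdot|W\cap\nn_F|.
\]
If (a) holds then $W\cap\nn_F=0$ for every flag, which gives (b).  For
complete flags we have $b(\alpha)=0$, so (b) implies (c).  If (c) holds
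then $W\cap\nn_F=0$ for every complete flag, which gives (a).
\end{proof}

\section{Extremal spaces}\label{sec:extremal}

By Proposition~\ref{prop:duality}, Conjecture~\ref{conj:W} asks for a
balanced subspace of $\gl_n$.  This section determines when there is one.

\subsection{Basic properties}

Given a subspace $U\subseteq\gl_n$ and a one-dimensional subspace
$\ell\subseteq V$, write $U_\ell\defeq\{X\in U:X\ell\subseteq\ell\}$.  Our
first observation lets us decrease $n$.

\begin{lemma}\label{lem:restriction}
Suppose that $n\ge2$ and that $U\subseteq\gl_n$ is balanced.  For every
line $\ell$, the space $U_\ell$ has dimension $\binom{n-1}2$, and the
natural map $U_\ell\to\End(V/\ell)$ is injective with balanced image.
\end{lemma}

\begin{proof}
The dimension is given by the definition of balance, applied to the flag
$0\subset\ell\subset V$.  If $X\in U_\ell$ induces a split map on $V/\ell$,
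then $X$ is split, and so $X=0$.  Thus the map is injective and its image
is split-free.  Now apply Proposition~\ref{prop:duality}.
\end{proof}

The next lemma is the source of all of our obstructions.  It says that a
balanced space must avoid not only the split cubics but also the
irreducible ones.

\begin{lemma}\label{lem:three}
If $U\subseteq\gl_3$ is balanced and $X\in U$ is nonzero, then $\chi_X$ is
the product of a linear factor and an irreducible quadratic factor.
\end{lemma}

\begin{proof}
We count pairs $(L,\ell)$, where $\ell$ is a line in $V$ and $L$ is a
one-dimensional subspace of $U_\ell$.  By Lemma~\ref{lem:restriction}, each
$\ell$ lies in exactly one pair, so there are $q^2+q+1$ pairs.

A nonzero $X\in U$ is not split.  Therefore either $\chi_X$ is irreducible
and $X$ stabilizes no line, or $\chi_X$ has the stated form and $X$
stabilizes exactly one line.  Since $U$ has exactly $q^2+q+1$
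one-dimensional subspaces, the first case never occurs.
\end{proof}

\subsection{A construction}

The examples come from the linearized polynomials that underlie Delsarte's
codes \cite{Delsarte}.

\begin{proposition}\label{prop:construction}
For all $n\ge2$ and all $q$, there is a nilpotent-free subspace of $\gl_n$
of dimension $2n-1$.  If $n=3$ and $q\equiv2\pmod3$, there is one of
dimension $6$.
\end{proposition}

\begin{proof}
Identify $V$ with $K=\F_{q^n}$, and let $\Nm$ be the norm from $K$ to
$\Fq$.  For $a,c\in K$, let $T_{a,c}$ be the $\Fq$-linear map
$x\mapsto ax+cx^q$.  After extending scalars to $K$, it becomes the sum of
a diagonal matrix with entries $a^{q^i}$ and a weighted $n$-cycle with
weights $c^{q^i}$.  Hence
\[
\chi_{T_{a,c}}(t)=\chi_a(t)-\Nm(c),
\qquad\text{where}\qquad
\chi_a(t)\defeq\prod_{i=0}^{n-1}(t-a^{q^i}).
\]
Call a nonzero $a\in K$ \emph{bad} if $\chi_a(t)-t^n$ is constant.  If
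$T_{a,c}$ is nilpotent, then either $a$ is bad or $a=c=0$.  So for any
$\Fq$-subspace $H\subseteq K$ with no bad element, the space
$\{T_{a,c}:a\in H,\ c\in K\}$ is nilpotent-free of dimension $n+\dim H$.

Write $n=p^sn_0$ with $p\nmid n_0$, and suppose that $a$ is bad.  Then
$\chi_a=(t^{n_0}-\gamma)^{p^s}$ for some $\gamma\in\Fq^\times$.  Since
$t^{n_0}-\gamma$ is squarefree and $\chi_a$ is a power of the minimal
polynomial of $a$, that minimal polynomial is $t^{n_0}-\gamma$.  Thus
$1,a,\dots,a^{n_0-1}$ are linearly independent over $\Fq$, and $a$ has
order exactly $n_0$ in the cyclic group $K^\times/\Fq^\times$.  The same is
true of every other bad element, which is therefore a scalar multiple of
one of these powers of $a$.  Take $H$ to be the kernel of a linear
functional that has the value $1$ on each of the powers.  If there is no
bad element, any hyperplane $H$ will do.  This proves the first claim.

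If $n=3$ and $q\equiv2\pmod 3$, then $n_0=3$ and every polynomial
$t^3-\gamma$ has a root in $\Fq$.  So there is no bad element, and we may
take $H=K$.
\end{proof}

\subsection{The case $n=3$}

We first show that the congruence condition in
Proposition~\ref{prop:construction} is necessary.  A split-free space
contains no nonzero scalar matrix, and adding a scalar to a matrix does not
affect whether it is split.  Hence, when $p\ne3$, the map
\begin{equation}\label{eq:traceless}
X\longmapsto X-\tfrac13e_1(X)I
\end{equation}
carries a balanced subspace of $\gl_3$ isomorphically onto a balanced
subspace of matrices of trace zero.

\begin{proposition}\label{prop:three}
If $\gl_3$ has a balanced subspace, then $q\equiv2\pmod3$.
\end{proposition}

\begin{proof}
Let $U$ be such a subspace.  Suppose first that $p=3$.  By
Theorem~\ref{thm:CW}(i), the equations $e_1(X)=0$ and $e_2(X)+y^2=0$ have a
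nonzero solution $(X,y)$ in the four-dimensional space $U\times\Fq$.
Necessarily $X\ne0$, and $\chi_X(t)=t^3-y^2t-e_3(X)$.  By
Lemma~\ref{lem:three}, this polynomial has a root $r\in\Fq$.  But then
\[
\chi_X(t)=\chi_X(t)-\chi_X(r)=(t-r)(t-r-y)(t-r+y),
\]
so $X$ is split, a contradiction.

Now suppose that $p\ne3$.  By \eqref{eq:traceless}, we may assume that
$e_1$ vanishes on $U$.  By Theorem~\ref{thm:CW}(i), there is a nonzero
$X\in U$ with $e_2(X)=0$.  By Lemma~\ref{lem:three}, we have
\[
\chi_X(t)=t^3-r^3=(t-r)(t^2+rt+r^2)
\]
for some $r\in\Fq$, with the quadratic factor irreducible.  Thus $r\neq0$
and $\Fq$ contains no primitive cube root of unity.
\end{proof}

When balanced subspaces of $\gl_3$ do exist, their characteristic
polynomials are very restricted.  We need this only for odd $q$.

\begin{lemma}\label{lem:rigid}
Suppose that $q$ is odd and $q\equiv2\pmod3$, and let $U\subseteq\gl_3$ be
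balanced.  Then for every $X\in U$ there are $\mu,r\in\Fq$ such that
$\chi_X(t)=(t-\mu)^3-r^3$.
\end{lemma}

\begin{proof}
By \eqref{eq:traceless}, we may assume that $e_1$ vanishes on $U$.  Every
element of $\Fq$ is a cube, so it suffices to show that the quadratic form
$e_2$ vanishes on $U$ as well.  Suppose that it does not.

We claim that there are $X,Y\in U$ with $X\ne0$ and $e_2(X)=0$, such that
$X$ is orthogonal to $Y$ with respect to $e_2$ and $c\defeq e_2(Y)$ is
nonzero.  If the form is degenerate, take $X$ in its radical and any $Y$
with $e_2(Y)\ne0$.  If it is nondegenerate, take an isotropic $X\neq 0$,
which exists by Theorem~\ref{thm:CW}(i).  The plane orthogonal to $X$ is
not totally isotropic, so it contains a suitable $Y$.

For all $s\in\Fq$ we now have $e_2(sX+Y)=c$.  So $sX+Y\neq0$, and
\[
\chi_{sX+Y}(t)=t^3+ct-g(s),\qquad\text{where }g(s)\defeq e_3(sX+Y).
\]
The coefficient of $s^3$ in $g$ is $e_3(X)$, which is nonzero because $X$
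is not nilpotent.  By Lemma~\ref{lem:three}, all values of $g$ lie in the
set $Z$ of those $z\in\Fq$ for which $t^3+ct-z$ is a linear factor times an
irreducible quadratic.  We show that $Z$ is too small for this.

An element of $Z$ has the form $z=r^3+cr$, where the discriminant
$-3r^2-4c$ of the quadratic factor $t^2+rt+r^2+c$ is a nonsquare.  Let
$\eta$ be the quadratic character of $\Fq$.  The sum of $\eta$ over the
values of a quadratic polynomial with distinct roots and leading
coefficient $a$ is $-\eta(a)$ \cite[Thm.~5.48]{LN}.  Since $q\equiv2\pmod3$
we have $\eta(-3)=-1$, and so $\sum_r\eta(-3r^2-4c)=1$.  It follows that
\begin{equation}\label{eq:Z small}
|Z|\le\frac{q-1}{2}.
\end{equation}

On the other hand, after translating $s$ we may write
$g(s)=a_3(s^3+a_1s)+a_0$ with $a_3\ne0$.  If $g(s)=g(s')$, then $s=s'$ or
$s^2+ss'+s'^2=-a_1$.  The left side of the last equation is the norm form
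of $\F_{q^2}$ over $\Fq$, so that equation has at most $q+1$ solutions.
Thus there are at most $2q+1$ pairs $(s,s')$ with $g(s)=g(s')$.  By the
Cauchy--Schwarz inequality, the number of values of $g$ is at least
\[
\frac{q^2}{2q+1}>\frac{q-1}{2}.
\]
This contradicts \eqref{eq:Z small}.
\end{proof}

\subsection{The case $n=4$}

The remaining fields are eliminated at the next size.

\begin{proposition}\label{prop:four}
For every $q$, the space $\gl_4$ has no balanced subspace.
\end{proposition}

\begin{proof}
Suppose that $U\subseteq\gl_4$ is balanced, so that $\dim U=6$.

\emph{Even characteristic.}
The map $t\mapsto t^3+t$ is not injective on $\Fq$, hence not surjective.
So we may choose $c\in\Fq$ such that $t^3+t+c$ has no root in $\Fq$, and is
therefore irreducible.  Note that $c\ne0$.

The polynomials $e_1,e_2,e_3$ have degrees summing to $\dim U$.  If they
all vanish at $X\in U$, then $\chi_X(t)=t^4+e_4(X)$ is the fourth power of
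a linear polynomial, so $X=0$.  Thus they have exactly one common zero in
$U$.  By Theorem~\ref{thm:CW}(ii), the number of $X\in U$ with
$(e_1(X),e_2(X),e_3(X))=(0,1,c)$ is odd.  For such an $X$ we have
\[
\chi_X(t)=L(t)+e_4(X),\qquad\text{where }L(t)\defeq t(t^3+t+c).
\]
The polynomial $L$ is additive and has no nonzero root in $\Fq$, so it
permutes $\Fq$.  Choose $r\in\Fq$ with $L(r)=e_4(X)$.  Then
$\chi_X(t)=L(t+r)$ is a linear factor times an irreducible cubic.
Therefore $X$ stabilizes a line $\ell$ and acts on $V/\ell$ with
irreducible characteristic polynomial.  This contradicts
Lemmas~\ref{lem:restriction} and~\ref{lem:three}.

\emph{Odd characteristic.}
By Lemma~\ref{lem:restriction} and Proposition~\ref{prop:three}, we have
$q\equiv2\pmod3$.  Fix a line $\ell$.  For $X\in U_\ell$, let $\lambda(X)$
be the eigenvalue of $X$ on $\ell$, and let $\mu(X)$ be one third of the
trace of $X$ on $V/\ell$.  These are linear functionals on a
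three-dimensional space, so there is a nonzero $X\in U_\ell$ with
$\lambda(X)=\mu(X)$.  Call this common value $\lambda$.  By
Lemmas~\ref{lem:restriction} and~\ref{lem:rigid}, we have
\[
\chi_{X-\lambda I}(t)=t\,(t^3-r^3)=t\,(t-r)(t^2+rt+r^2)
\]
for some $r\in\Fq$, and $r\ne0$ because $X$ is not split.

Let $\ell'$ be the eigenline of $X$ with eigenvalue $\lambda+r$.  Then
$X\in U_{\ell'}$, and $X-\lambda I$ acts on $V/\ell'$ with characteristic
polynomial $t^3+rt^2+r^2t$.  By Lemmas~\ref{lem:restriction}
and~\ref{lem:rigid}, applied this time to $\ell'$, that polynomial differs
by a constant from $(t-\mu')^3$ for some $\mu'\in\Fq$.  Comparing
coefficients gives $r=-3\mu'$ and $r^2=3\mu'^2$.  Hence $3r^2=r^2$, which
is impossible because $q$ is odd and $r\ne0$.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
An extremal nilpotent-free subspace of $\gl_n$ exists if and only if
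$n\le2$, or $n=3$ and $q\equiv2\pmod3$.
\end{theorem}

\begin{proof}
For $n=1$ take $W=\gl_1$.  The other cases of existence are given by
Proposition~\ref{prop:construction}.  Conversely, if $W$ is extremal then
$W^\perp$ is balanced by Proposition~\ref{prop:duality}.  If $n=3$, then
$q\equiv2\pmod3$ by Proposition~\ref{prop:three}.  If $n\ge4$, then
repeated use of Lemma~\ref{lem:restriction} produces a balanced subspace of
$\gl_4$, contrary to Proposition~\ref{prop:four}.
\end{proof}

\begin{corollary}\label{cor:three}
The largest dimension of a nilpotent-free subspace of $\gl_3$ is $6$ if
$q\equiv2\pmod3$, and is $5$ otherwise.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:construction}.
\end{proof}

\section{A fractional substitute}\label{sec:fractional}

Although balanced subspaces are rare, nonnegative balanced functions always
exist.  In this section we construct one and use it in place of the missing
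space $W^\perp$.

\subsection{A balanced function}

Fix a monic irreducible quadratic polynomial $f\in\Fq[t]$.  Let
$S_n\subseteq\gl_n$ be the set of matrices $Y$ whose minimal polynomial
divides $t\cdot f(t)^j$ for some $j$.  Equivalently, $V=\ker Y\oplus\im Y$
and the characteristic polynomial of $Y$ on $\im Y$ is a power of $f$.

\begin{definition}
For $Y\in\gl_n$, define
\[
u_n(Y)\defeq
\begin{cases}
q^{\binom m2-\binom n2} & \text{if $Y\in S_n$ and $\dim\ker Y=m$},\\
0 & \text{if $Y\notin S_n$}.
\end{cases}
\]
Let $s_n\defeq\sum_{Y\in\gl_n}u_n(Y)$ be its total mass.
\end{definition}

Thus $u_n$ is a nonnegative class function with $u_n(0)=1$.

\begin{example}
When $n=2$, the function $u_2$ has the value $1$ at $0$, and the value
$1/q$ at each of the $q^2-q$ matrices with characteristic polynomial $f$.
So $s_2=q$.  None of the latter matrices stabilizes a line, and therefore
$u_2$ is balanced.
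\end{example}

The general case takes two steps.  The first reduces every flag to the
trivial one.

\begin{lemma}\label{lem:product}
For every flag $F$ of type $\alpha=(\alpha_1,\dots,\alpha_k)$, we have
$\sum_{Y\in\pp_F}u_n(Y)=\prod_is_{\alpha_i}$.
\end{lemma}

\begin{proof}
A matrix $Y\in S_n\cap\pp_F$ induces maps $Y_i\in S_{\alpha_i}$ on the
quotients $F_i/F_{i-1}$.  Fix any such tuple $(Y_1,\dots,Y_k)$, and call
$Y\in S_n\cap\pp_F$ a \emph{lift} if it induces this tuple.  It suffices to
show that the lifts have total weight $\prod_iu_{\alpha_i}(Y_i)$.

Let $P_i$ be the projection onto $\ker Y_i$ along $\im Y_i$, and put
$m_i=\dim\ker Y_i$ and $r_i=\alpha_i-m_i$.  Let $\mathcal P$ be the set of
idempotents in $\pp_F$ that induce $(P_1,\dots,P_k)$.  It is nonempty,
since it has a block diagonal member.  If $Y$ is a lift, the projection $P$
onto $\ker Y$ along $\im Y$ equals $\pi(Y)$, where $\pi$ is any polynomial
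with $\pi\equiv1\pmod t$ and $\pi\equiv0\pmod{f^n}$.  Therefore
$P\in\mathcal P$, and $\dim\ker Y$ equals $m\defeq\sum m_i$.

Conversely, fix $P\in\mathcal P$.  Each $F_i$ is the direct sum of its
intersections with $\im P$ and $\ker P$, so there is a basis adapted both
to $F$ and to this decomposition.  The lifts with projection $P$ are the
elements of $\pp_F$ that vanish on $\im P$, preserve $\ker P$, and have the
prescribed diagonal blocks.  There are $q^{\sum_{i<j}r_ir_j}$ of them.  In
the same basis, one sees that exactly $q^{\sum_{i<j}(m_im_j+r_ir_j)}$
elements of $\nn_F$ commute with $P$.

The group $I+\nn_F$ has order $q^{\sum_{i<j}\alpha_i\alpha_j}$ and acts on
$\mathcal P$ by conjugation.  The action is transitive: for
$P,P'\in\mathcal P$, the matrix $g=P'P+(I-P')(I-P)$ lies in $I+\nn_F$ and
satisfies $gP=P'g$.  So the number of lifts is
\[
\frac{q^{\sum_{i<j}\alpha_i\alpha_j}}{q^{\sum_{i<j}(m_im_j+r_ir_j)}}
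\cdot q^{\sum_{i<j}r_ir_j}
=q^{\sum_{i<j}(\alpha_i\alpha_j-m_im_j)}.
\]
Each has weight $q^{\binom m2-\binom n2}$.  Since
$\binom n2=\sum_i\binom{\alpha_i}2+\sum_{i<j}\alpha_i\alpha_j$, and
likewise for $\binom m2$, the total weight is
$\prod_iq^{\binom{m_i}2-\binom{\alpha_i}2}=\prod_iu_{\alpha_i}(Y_i)$.
\end{proof}

The second step is a $q$-series computation.

\begin{lemma}\label{lem:mass}
For all $n$, we have $s_n=q^{\binom n2}$.
\end{lemma}

\begin{proof}
Let $Y\in S_n$ have kernel of dimension $m$, and write $n=m+2r$.  Consider
the Jordan decomposition of $Y$.  Its semisimple part ranges over a single
conjugacy class, with centralizer $\GL_m(\Fq)\times\GL_r(\F_{q^2})$.  Its
nilpotent part is zero on the kernel, and is an arbitrary nilpotent
$\F_{q^2}$-linear map on the image.  By the theorem of Fine and Herstein
\cite{FH}, there are $(q^2)^{r^2-r}$ nilpotent $r\times r$ matrices over
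$\F_{q^2}$.  Using \eqref{eq:GL}, we obtain
\begin{align*}
s_n&=\sum_{m+2r=n}q^{\binom m2-\binom n2}\cdot
\frac{|\GL_n(\Fq)|}{|\GL_m(\Fq)|\cdot|\GL_r(\F_{q^2})|}\cdot q^{2r(r-1)}\\
&=(q;q)_n\sum_{m+2r=n}\frac{(-1)^rq^{r(r-1)}}{(q;q)_m\,(q^2;q^2)_r}.
\end{align*}
For $|x|,|z|<1$, Euler's identities \eqref{eq:euler} give
\[
\sum_{m,r\ge0}\frac{(-1)^rx^{r(r-1)}z^{m+2r}}{(x;x)_m\,(x^2;x^2)_r}
=\frac{(z^2;x^2)_\infty}{(z;x)_\infty}
=(-z;x)_\infty
=\sum_{n\ge0}\frac{x^{\binom n2}z^n}{(x;x)_n}.
\]
Comparing coefficients of $z^n$ yields an identity between rational
functions of $x$.  We may evaluate it at $x=q$, and this gives the result.
\end{proof}

\begin{theorem}\label{thm:fractional}
For all $n$ and $q$, the function $u_n$ is balanced.  Its Fourier transform
satisfies $\widehat{u}_n(0)=q^{\binom n2}$, and $\widehat{u}_n(X)=0$ for
every nonzero nilpotent matrix $X$.
\end{theorem}

\begin{proof}
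Balance and the value $\widehat u_n(0)=s_n$ follow from
Lemmas~\ref{lem:product} and~\ref{lem:mass}.  By the complement identity
\eqref{eq:complement}, for every flag $F$ we have
$\sum_{Z\in\nn_F}\widehat u_n(Z)=q^{\binom n2}=\widehat u_n(0)$.  That is,
\begin{equation}\label{eq:vanishing}
\sum_{Z\in\nn_F\smallsetminus\{0\}}\widehat u_n(Z)=0 .
\end{equation}

Let $X$ be nonzero and nilpotent.  We argue by induction on
$\rho(X)\defeq\sum_{i\ge1}\rk X^i$.  Let $F$ be the flag with
$F_i=\ker X^i$, so that $X\in\nn_F$.  For every $Z\in\nn_F$ we have
$F_i\subseteq\ker Z^i$, and hence $\rk Z^i\le\rk X^i$ for all $i$.  So
either $\rho(Z)<\rho(X)$, or else all of these ranks agree and $Z$ is
conjugate to $X$.  In \eqref{eq:vanishing}, the terms of the first kind
vanish by induction.  Since $\widehat u_n$ is a class function, what
remains is a positive multiple of $\widehat u_n(X)$.
\end{proof}

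\subsection{Sets with nilpotent differences}

If $W$ is an extremal space, then the indicator function of $W^\perp$ is
nonnegative, equals $1$ at $0$, and has the properties listed in
Theorem~\ref{thm:fractional}.  By the standard argument behind Delsarte's
linear programming bound \cite{DelsarteThesis}, these properties are all
that is needed to prove Gerstenhaber's inequality.

\begin{theorem}\label{thm:nonlinear}
If $T\subseteq\gl_n$ is a set such that $X-X'$ is nilpotent for all
$X,X'\in T$, then $|T|\le q^{\binom n2}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fractional}, we have
\[
\sum_{Y\in\gl_n}u_n(Y)\,\Bigl|\sum_{X\in T}\psi(\tr XY)\Bigr|^2
=\sum_{X,X'\in T}\widehat u_n(X-X')=|T|\cdot q^{\binom n2}.
\]
Every term on the left is nonnegative, and the term $Y=0$ equals $|T|^2$.
\end{proof}

Taking $T$ to be a subspace recovers \eqref{eq:gerstenhaber} over every
finite field.

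\section{Remarks and open problems}\label{sec:final}

\subsection{The largest nilpotent-free space}

Let $\nu(n,q)$ be the largest dimension of a nilpotent-free subspace of
$\gl_n$.  We have determined it for $n\le3$.  For $n\ge4$,
Proposition~\ref{prop:construction} and Theorem~\ref{thm:main} give
\[
2n-1\le\nu(n,q)\le\binom{n+1}2-1 .
\]
The count in Lemma~\ref{lem:three} depends on equality in
\eqref{eq:trivial bound}, and we do not know how to improve the upper bound
further.

\begin{question}\label{q:growth}
For fixed $q$, how fast does $\nu(n,q)$ grow?  Is it $o(n^2)$?
\end{question}

\subsection{Nonlinear codes}

A set of matrices in which no two distinct elements have nilpotent
difference meets each coset of the strictly upper-triangular matrices at
most once.  It therefore has at most $q^{\binom{n+1}2}$ elements.  Our
proof of Theorem~\ref{thm:main} uses the linear structure when it applies
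Theorem~\ref{thm:CW}, so it leaves the following open.

\begin{question}
For $n\ge4$, is there a nonlinear set of this kind with exactly
$q^{\binom{n+1}2}$ elements?
\end{question}

\subsection{The case of equality}

Every coset $X_0+\nn_F$, with $F$ a complete flag, attains the bound of
Theorem~\ref{thm:nonlinear}.  Among subspaces, the spaces $\nn_F$ are the
only examples \cite{Gerstenhaber,Serezhkin,dSP}.

\begin{question}
Is every set that attains the bound of Theorem~\ref{thm:nonlinear} such a
coset?
\end{question}

The proof of Theorem~\ref{thm:nonlinear} gives one necessary condition: the
sum $\sum_{X\in T}\psi(\tr XY)$ must vanish for every nonzero $Y\in S_n$,
and for every choice of the polynomial $f$.

\end{document}
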